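\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gr}[2]{G_{#1}(\mathbb{R}^{#2})}
\newcommand{\wtop}{w_{\mathrm{top}}}

\title[Equipartitions of mass assignments]{A short proof of the equipartition theorem for mass assignments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blagojevi\'c, Calles Loperena, Crabb and Dimitrijevi\'c Blagojevi\'c proved that, for $k\leq\ell\leq d$ and $d\geq j+(2^{k-1}-1)2^{\lfloor\log_2j\rfloor}$, any $j$ mass assignments on $\Gr{\ell}{d}$ are equiparted by $k$ affine hyperplanes in some subspace $L\in\Gr{\ell}{d}$.
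We give a short proof of this theorem, and of their algebraic criterion, which uses neither index theory nor the cohomology of Grassmann manifolds.
If $\ell-k$ directions of $L$ are prescribed, then forgetting $L$ is a map of degree one onto a product of projective spaces.
The polynomial condition that remains is verified by differentiating once in each variable.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

The purpose of this paper is to simplify the proof of the main results of Blagojevi\'c, Calles Loperena, Crabb \& Dimitrijevi\'c Blagojevi\'c \cite{BCCD} on hyperplane partitions of mass assignments.
We begin with their terminology.

\medskip
By a \emph{mass} on a Euclidean space we mean a finite Borel measure for which all affine hyperplanes are null sets.
Masses carry the weak topology.
All we need to know about it is that $\nu_n\to\nu$ implies convergence of the total masses, and $\limsup_n\nu_n(C)\leq\nu(C)$ for every closed set $C$.

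Write $\Gr{\ell}{d}$ for the Grassmann manifold of linear $\ell$-planes in $\R^d$.
A \emph{mass assignment} $\mu$ on $\Gr{\ell}{d}$ is a continuous choice of a mass $\mu^L$ on each $L\in\Gr{\ell}{d}$.
Continuity is tested in local trivialisations of the tautological bundle, which identify $L$ isometrically with $\R^\ell$.

Any $k$ oriented affine hyperplanes determine $2^k$ \emph{orthants}, obtained by choosing one closed half-space of each hyperplane and intersecting.
The hyperplanes \emph{equipart} a mass if every orthant receives the fraction $2^{-k}$ of it.

\subsection{The problem for masses}
Following Gr\"unbaum \cite{Grunbaum}, Hadwiger \cite{Hadwiger} and Ramos \cite{Ramos}, one asks for the least dimension $\Delta(j,k)$ in which any $j$ masses can be equiparted by $k$ hyperplanes simultaneously.
Write $j=2^t+r$ with $0\leq r<2^t$, and put
\[
\delta(j,k):=2^{t+k-1}+r=j+(2^{k-1}-1)2^{\lfloor\log_2j\rfloor}.
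\]
Then
\[
\big\lceil\tfrac{2^k-1}{k}j\big\rceil\ \leq\ \Delta(j,k)\ \leq\ \delta(j,k).
\]
The lower bound is due to Ramos.
His conjecture that it is always attained was recently disproved by Sober\'on \cite{Soberon}, and for two hyperplanes by Frick \cite{Frick}.
The upper bound is due to Mani-Levitska, Vre\'cica \& \v{Z}ivaljevi\'c \cite[Thm.\,39]{MVZ}.
It rests on the non-vanishing of a power of the Dickson polynomial
\[
D_k:=\prod_{0\neq\alpha\in\F_2^k}(\alpha_1x_1+\dots+\alpha_kx_k)\ \in\ \F_2[x_1,\dots,x_k]
\]
in a truncated polynomial ring.
A gap in the original verification is filled in \cite[Lem.\,4.2]{BCCD}.

\subsection{The problem for mass assignments}
Call $(d,\ell,k,j)$ \emph{mass assignment admissible} if, whenever $\mu_1,\dots,\mu_j$ are mass assignments on $\Gr{\ell}{d}$, some $L\in\Gr{\ell}{d}$ contains $k$ affine hyperplanes which equipart each of $\mu_1^L,\dots,\mu_j^L$.

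The first result of \cite{BCCD} is an algebraic criterion.
Let $R_{d,\ell,k}$ be the quotient of
\[
\F_2[x_1,\dots,x_k,w_1,\dots,w_\ell,\overline w_1,\dots,\overline w_{d-\ell}]
\]
by the relations $\sum_{a+b=m}w_a\overline w_b=0$ for $1\leq m\leq d$.
Here $w_0=\overline w_0=1$, and the sum is over $0\leq a\leq\ell$ and $0\leq b\leq d-\ell$.
Let $\II_{d,\ell,k}$ be the ideal of $R_{d,\ell,k}$ generated by the elements
\[
b_i:=x_i^\ell+w_1x_i^{\ell-1}+\dots+w_\ell,\qquad 1\leq i\leq k,
\]
and set $e_{k,j}:=D_k^j/(x_1\cdots x_k)$.

\begin{theorem}[{\cite[Thm.\,1.1]{BCCD}}]
\label{thm:criterion}
Let $j,k\geq1$ and $1\leq\ell\leq d-1$.
If $e_{k,j}\notin\II_{d,\ell,k}$, then $(d,\ell,k,j)$ is mass assignment admissible.
\end{theorem}

The second result, \cite[Thm.\,1.4]{BCCD}, is numerical.
We prove it with an additional constraint on $L$, and it is this constraint that makes the proof short.

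\begin{theorem}
\label{thm:numerical}
Let $j\geq1$, $1\leq k\leq\ell\leq d$ and $d\geq\delta(j,k)$.
Then $(d,\ell,k,j)$ is mass assignment admissible.
Moreover, the subspace $L$ can be required to contain any given linear subspace $W\subseteq\R^d$ of dimension $\ell-k$.
\end{theorem}

For $\ell=d$ this is the bound $\Delta(j,k)\leq\delta(j,k)$.
For $k=1$ it is the ham sandwich theorem for mass assignments of Schnider \cite{Schnider}, with the prescribed directions added by Axelrod-Freed \& Sober\'on \cite{AFS}.

\medskip
In \cite{BCCD}, Theorem \ref{thm:criterion} is obtained from a parametrised Fadell--Husseini index, computed with Serre spectral sequences.
The numerical theorem then requires a comparison of ideals over $H^*(\Gr{\ell}{d};\F_2)$, the non-vanishing of a power of a dual Stiefel--Whitney class, and an analysis of the coefficients of $D_k^j$.
Blagojevi\'c \& Crabb \cite{BC} replaced the index by an Euler class and extended the theory to arbitrary vector bundles.
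Their proof of the numerical theorem retains the comparison of ideals and the dual Stiefel--Whitney classes, and quotes \cite[Lem.\,4.2]{BCCD} for the last step.

We keep the Euler class formulation of \cite{BC}, with the usual test map, and replace the rest by two observations.
\begin{itemize}
\item A subspace $L\supseteq W$ is generically determined by the $k$ normal vectors.
So the configuration space maps with degree one to the configuration space $(\RP^d)^k$ of the classical problem (Lemma \ref{lem:degree}).
\item The polynomials $F_j=D_1\cdots D_{k-1}D_k^j$ satisfy $\partial_1\cdots\partial_kF_{2j+1}=F_j^2$.
This identity produces the bound $\delta(j,k)$ one binary digit of $j$ at a time (Lemma \ref{lem:height}).
\end{itemize}
Theorem \ref{thm:criterion} then follows from Theorem \ref{thm:numerical} by elementary algebra.
The topological input consists of the cohomology ring of $(\RP^d)^k$, mod $2$ Poincar\'e duality \cite[Ch.\,3]{Hatcher}, and the basic properties of Stiefel--Whitney classes \cite[\S4]{MS}.

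\medskip
Both observations have antecedents.
The first is a geometric substitute for the Schubert calculus fact used in \cite{BCCD,BC}, and the constraint $L\supseteq W$ could also be obtained from the general results of \cite{BC}.
Products of Dickson polynomials in successively fewer variables occur in the ``cascades'' of Simon \cite[Sec.\,6]{Simon}, whose computations offer another route to the non-vanishing of $D_k^j$.
Passing from $j$ to $2j$ by squaring is standard, see for example \cite{Musin}.
So is the derivative of a Moore determinant, see \cite[Cor.\,2.2]{Langer}.
The operator $\partial_1\cdots\partial_k$ followed by a square root is the Cartier operator in characteristic two, although no theory of it is needed.
We have not found the degree argument, or the step from $j$ to $2j+1$, in earlier work on this problem.

\section{From equipartitions to zeros of a section}

Throughout Sections 2 and 3 we fix integers $j\geq1$ and $1\leq k\leq\ell\leq d$, and a linear subspace $W\subseteq\R^d$ of dimension $\ell-k$.
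Homology and cohomology are taken with coefficients in $\F_2$.

\subsection{The configuration space}
The subspaces $L\in\Gr{\ell}{d}$ containing $W$ form a Grassmann manifold $B\cong G_k(\R^d/W)$ of dimension $k(d-\ell)$.
Let
\[
\widetilde X:=\{(L;u_1,\dots,u_k): L\in B,\ u_i=(v_i,a_i)\in L\times\R,\ \|u_i\|=1\}.
\]
A point $(L;u)\in\widetilde X$ defines the closed sets
\[
\OO_\beta(u):=\{y\in L:(-1)^{\beta_i}(\langle v_i,y\rangle-a_i)\geq0\text{ for all }i\},\qquad\beta\in\Z_2^k.
\]
If all $v_i$ are non-zero, these are the orthants of $k$ affine hyperplanes in $L$.
If some $v_i=0$, then $a_i=\pm1$ and some $\OO_\beta(u)$ is empty.
In either case the sets $\OO_\beta(u)$ cover $L$ and overlap only within hyperplanes.

The group $\Z_2^k$ acts freely on $\widetilde X$ by changing the signs of the $u_i$.
Our configuration space is the quotient $X:=\widetilde X/\Z_2^k$.
It is a bundle over $B$ with fibre $(\RP^\ell)^k$, and so a closed connected manifold of dimension $k(d-\ell)+k\ell=kd$.
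Forgetting $L$ gives a map
\[
\pi\colon X\longrightarrow P:=(\RP^d)^k,\qquad (L;[u_1],\dots,[u_k])\longmapsto([u_1],\dots,[u_k]).
\]
Recall that $H^*(P)=\F_2[x_1,\dots,x_k]/(x_1^{d+1},\dots,x_k^{d+1})$, where $x_i$ is the first Stiefel--Whitney class of the Hopf line bundle of the $i$-th factor.

\subsection{The test space}
For $\alpha\in\Z_2^k$, let $\lambda_\alpha$ be the pull-back to $X$ of the tensor product of those Hopf bundles for which $\alpha_i=1$.
Its first Stiefel--Whitney class is $\pi^*(\alpha_1x_1+\dots+\alpha_kx_k)$.
Its sections are the continuous functions $f\colon\widetilde X\to\R$ which are multiplied by $(-1)^{\alpha_i}$ when $u_i$ is replaced by $-u_i$.
The test space is the vector bundle
\[
\xi:=\bigoplus_{m=1}^{j}\ \bigoplus_{\alpha\neq0}\lambda_\alpha .
\]
By the Whitney product formula, its top Stiefel--Whitney class is
\begin{equation}
\label{eq:euler}
\wtop(\xi)=\pi^*(D_k^j).
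\end{equation}

\subsection{The test map}
Given mass assignments $\mu_1,\dots,\mu_j$ on $\Gr{\ell}{d}$, define
\[
f_{m,\alpha}(L;u):=\sum_{\beta\in\Z_2^k}(-1)^{\alpha\cdot\beta}\mu_m^L(\OO_\beta(u)),\qquad 1\leq m\leq j,\quad 0\neq\alpha\in\Z_2^k.
\]

\begin{lemma}
\label{lem:test}
The functions $f_{m,\alpha}$ form a section of $\xi$.
If this section has a zero, then some $L\in B$ contains $k$ affine hyperplanes which equipart each of $\mu_1^L,\dots,\mu_j^L$.
\end{lemma}

\begin{proof}
Changing the sign of $u_i$ changes the $i$-th entry of the label of each orthant, and so multiplies $f_{m,\alpha}$ by $(-1)^{\alpha_i}$.

For continuity, work in a local trivialisation, and let $\nu_n\to\nu$ be masses on $\R^\ell$ and $u^n\to u$ points of $(S^\ell)^k$.
Let $C_N$ be the closure of $\bigcup_{n\geq N}\OO_\beta(u^n)$.
These sets decrease, and their intersection lies in $\OO_\beta(u)$.
Hence
\[
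\limsup_n\nu_n(\OO_\beta(u^n))\leq\inf_N\nu(C_N)\leq\nu(\OO_\beta(u))
\]
for every $\beta$.
Since the sums over $\beta$ are the total masses, which converge, it follows that $\nu_n(\OO_\beta(u^n))\to\nu(\OO_\beta(u))$ for every $\beta$.

At a zero $(L;u)$, each function $\beta\mapsto\mu_m^L(\OO_\beta(u))$ is orthogonal to all non-trivial characters of $\Z_2^k$.
It is therefore constant, with value $2^{-k}\mu_m^L(L)$.
If all $v_i$ are non-zero, this is the required equipartition.
Otherwise some $\OO_\beta(u)$ is empty, so all the masses $\mu_m^L$ are zero, and any $k$ hyperplanes in $L$ will do.
\end{proof}

\section{The top Stiefel--Whitney class of the test space}

In view of \eqref{eq:euler}, we examine first the map $\pi^*$ and then the polynomial $D_k^j$.

\subsection{The degree of the forgetful map}

\begin{lemma}
\label{lem:degree}
The homomorphism $\pi^*\colon H^*(P)\to H^*(X)$ is injective.
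\end{lemma}

\begin{proof}
Let $U\subseteq P$ be the open set on which $v_1,\dots,v_k$ are linearly independent modulo $W$.
It is non-empty because $\dim\R^d/W\geq k$.
Over $U$ the only possible choice of $L$ is
\[
L=W\oplus\operatorname{span}(v_1,\dots,v_k),
\]
and this depends continuously on the point of $U$.
Thus $\pi^{-1}(U)\to U$ is a homeomorphism.
As $X$ and $P$ are closed connected $kd$-manifolds, $\pi$ has mod $2$ degree one, that is, $\pi_*[X]=[P]$.

If $0\neq c\in H^*(P)$, then by Poincar\'e duality there is a class $c'$ with $\langle cc',[P]\rangle=1$.
Then $\langle\pi^*(c)\,\pi^*(c'),[X]\rangle=1$, and so $\pi^*(c)\neq0$.
\end{proof}

\subsection{Powers of the Dickson polynomial}
For $1\leq i\leq k$ we regard $D_i$ as a polynomial in $x_1,\dots,x_i$, and we put $D_0:=1$.
Write $\partial_i:=\partial/\partial x_i$.
We use two classical formulas, the first of which is due to Moore \cite{Moore}:
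\begin{equation}
\label{eq:moore}
D_i=\det\big(x_a^{2^{b-1}}\big)_{1\leq a,b\leq i},\qquad\qquad\partial_iD_i=D_{i-1}^2.
\end{equation}
To check them, note that the determinant is non-zero of degree $2^i-1$.
Every non-zero linear form $z$ in $x_1,\dots,x_i$ divides it, because $(z,z^2,z^4,\dots)$ is a sum of rows.
So it equals $D_i$.
The variable $x_i$ occurs only in the last row, whose derivative is $(1,0,\dots,0)$, and the complementary minor is $D_{i-1}^2$.

\medskip
For $0\neq F\in\F_2[x_1,\dots,x_k]$, let $h(F)$ be the least integer $n$ such that $F$ has a monomial with all exponents at most $n$.
Thus $F$ is non-zero in $H^*(P)$ exactly when $h(F)\leq d$.
With $\partial:=\partial_1\cdots\partial_k$, we have the following rules.
\begin{enumerate}
\item[(a)] If $F$ divides $G\neq0$, then $h(F)\leq h(G)$, since every monomial of $G$ is a multiple of a monomial of $F$.
\item[(b)] $h(F^2)=2h(F)$, since the monomials of $F^2$ are the squares of those of $F$.
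\item[(c)] If $\partial F\neq0$, then $h(F)\leq h(\partial F)+1$, since every monomial of $\partial F$ is a monomial of $F$ divided by $x_1\cdots x_k$.
\end{enumerate}

\begin{lemma}
\label{lem:height}
For all $j\geq1$ we have $h(D_k^j)\leq\delta(j,k)$.
\end{lemma}

\begin{proof}
Put $F_j:=D_1\cdots D_{k-1}D_k^j$.
By (a) it is enough to show that $h(F_j)\leq\delta(j,k)$.
The function $\delta$ is determined by
\[
\delta(1,k)=2^{k-1},\qquad\delta(2j,k)=2\delta(j,k),\qquad\delta(2j+1,k)=2\delta(j,k)+1,
\]
so it suffices to prove the three corresponding inequalities for $h(F_j)$.

In the lexicographic order with $x_k>\dots>x_1$, the leading monomial of $D_i$ is $x_1x_2^2\cdots x_i^{2^{i-1}}$.
So $x_i$ has exponent $(k-i+1)2^{i-1}\leq2^{k-1}$ in the leading monomial of $F_1=D_1\cdots D_k$.
Hence $h(F_1)\leq2^{k-1}$.

Next, $F_{2j}$ divides $F_j^2$, so $h(F_{2j})\leq2h(F_j)$ by (a) and (b).

Finally, apply $\partial_k,\partial_{k-1},\dots,\partial_1$, in this order, to $F_{2j+1}=D_1\cdots D_k\cdot(D_k^j)^2$.
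Squares have derivative zero, and $D_1,\dots,D_{i-1}$ do not involve $x_i$.
So, by \eqref{eq:moore}, the only effect of $\partial_i$ is to turn the factor $D_i$ into the square $D_{i-1}^2$.
Therefore
\[
\partial F_{2j+1}=(D_0D_1\cdots D_{k-1})^2(D_k^j)^2=F_j^2,
\]
and $h(F_{2j+1})\leq2h(F_j)+1$ by (b) and (c).
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:numerical}}
Since $d\geq\delta(j,k)$, Lemma \ref{lem:height} shows that $D_k^j\neq0$ in $H^*(P)$.
By Lemma \ref{lem:degree} and \eqref{eq:euler}, $\wtop(\xi)\neq0$.
Hence every section of $\xi$ has a zero, and Lemma \ref{lem:test} gives an equipartition in a subspace $L$ containing $W$.
\qed

\subsection{Proof of Theorem \ref{thm:criterion}}
By Theorem \ref{thm:numerical}, it suffices to show that $e_{k,j}\in\II_{d,\ell,k}$ whenever $k>\ell$ or $d<\delta(j,k)$.

\medskip
Suppose that $k>\ell$.
In the Vandermonde matrix $(x_i^s)$, with $1\leq i\leq k$ and $0\leq s\leq k-1$, add multiples of the preceding columns to the column $s=\ell$ so that its entries become $b_1,\dots,b_k$.
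This shows that the determinant $\prod_{i<i'}(x_i+x_{i'})$ lies in $\II_{d,\ell,k}$.
Its multiple $e_{k,j}$ therefore does too.

\medskip
Suppose that $d<\delta(j,k)=2^{t+k-1}+r$.
By \eqref{eq:moore}, every monomial of $D_k^{2^t}$ has an exponent equal to $2^{t+k-1}$, while $D_k^r$ is divisible by $(x_1\cdots x_k)^r$.
So every monomial of $e_{k,j}=D_k^{2^t}D_k^r/(x_1\cdots x_k)$ has an exponent at least $2^{t+k-1}+r-1\geq d$.
On the other hand, the defining relations of $R_{d,\ell,k}$ give
\[
x_i^d=b_i\cdot\big(x_i^{d-\ell}+\overline w_1x_i^{d-\ell-1}+\dots+\overline w_{d-\ell}\big)\in\II_{d,\ell,k}
\]
for every $i$.
Hence $e_{k,j}\in\II_{d,\ell,k}$.
\qed

\end{document}
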